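\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}

\title{Choosability with separation, average degree,\\ and complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $\chi_\ell(G,s)$ be the least $r$ such that the (hyper)graph $G$ can be colored from any lists of size $r$ in which vertices of a common edge share at most $s$ colors. F\"uredi, Kostochka and Kumbhat found the asymptotics of this parameter for the complete $k$-partite graph $K(k,m)$ with parts of size $m$, when $k$ is fixed. We prove that \emph{every} graph of average degree $d$ satisfies $\chi_\ell(G,1)\ge \log_2 d-O(\log\log d)$, which is best possible apart from the constant in the error term. We also determine the order of $\chi_\ell(K(k,m),s)$ for all $k$, $m$ and $s$. For $s=1$ it is $(1+o(1))\sqrt{km}$ when $m\le k$, and $(1+o(1))\log_{k/(k-1)}(m/k)$ when $m/k\to\infty$. Finally, we treat complete $k$-partite $k$-uniform hypergraphs for all $k$, and show that for linear hypergraphs $\chi_\ell(G,1)$ need not grow with the degree.
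\\
\emph{Key words}: list coloring, separation, average degree, multipartite graphs, hypergraphs.\\
\emph{2020 Mathematics Subject Classification}: 05C15, 05C65.
\end{abstract}

\section{Introduction}

A \emph{list} $L$ for a hypergraph $G$ prescribes a set $L(v)$ of admissible colors at each vertex $v$. It is an \emph{$r$-list} if all these sets have size $r$. An \emph{$L$-coloring} picks a color from each $L(v)$ so that every edge receives at least two colors, and $L$ is \emph{bad} if no $L$-coloring exists. The \emph{choice number} $\chi_\ell(G)$ of Vizing~\cite{V} and of Erd\H os, Rubin and Taylor~\cite{ERT} is the least $r$ for which no $r$-list is bad.

Call $L$ \emph{$s$-separated} if any two vertices lying in a common edge share at most $s$ admissible colors. Allowing only such lists in the definition gives the parameter $\chi_\ell(G,s)$. Thus $\chi_\ell(G,1)\le\chi_\ell(G,s)\le\chi_\ell(G)$, and lower bounds are strongest for $s=1$. The subject began with the following bounds of Kratochv\'il, Tuza and Voigt.

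\begin{theo}[\cite{KTV}]\label{tKTV}
A graph $G$ of maximum degree $\Delta\ge1$ has $\chi_\ell(G,s)\le\lceil\sqrt{2es\Delta}\,\rceil$. If $s\le n$, then $\chi_\ell(K_n,s)\ge\sqrt{sn/2}$.
\end{theo}

So separation makes complete graphs much easier to color. F\"uredi, Kostochka and Kumbhat showed that it hardly helps for the complete $k$-partite graph $K(k,m)$ and the complete $k$-partite $k$-uniform hypergraph $K^k(k,m)$, each with parts of size $m$.

\begin{theo}[\cite{FKK}]\label{tFKK}
Let $k\ge2$ be fixed and $m\to\infty$. Then both $\chi_\ell(K(k,m),1)$ and $\chi_\ell(K(k,m))$ are $(1+o(1))\log_{k/(k-1)}m$, and both $\chi_\ell(K^k(k,m),1)$ and $\chi_\ell(K^k(k,m))$ are $(1+o(1))\log_km$.
\end{theo}

For the choice number, $K_{d,d}$ is asymptotically extremal. Improving a bound of Alon~\cite{A00}, Saxton and Thomason~\cite{ST} proved that $\chi_\ell(G)\ge(1-o(1))\log_2d$ for all graphs of average degree $d$. Esperet, Kang and Thomass\'e combined Alon's argument with the construction of~\cite{FKK} to obtain a partial analogue.

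\begin{theo}[\cite{EKT}]\label{tEKT}
Every bipartite graph $G$ of minimum degree $d$ has $\chi_\ell(G,1)=\Omega(\log d)$.
\end{theo}

Their proof gives $(\frac12-o(1))\log_2d$. The bipartite case does not imply the general one, because adding edges can destroy separation. They conjectured that $\chi_\ell(G,1)$ tends to infinity with $d$ for all graphs. This follows from a theorem of Kwan, Letzter, Sudakov and Tran~\cite{KLST}, which finds either a large clique or an induced bipartite subgraph of large minimum degree. The degree it guarantees is below $\log d$, so the resulting bound is at most doubly logarithmic.\footnote{In~\cite{CE} this bound is described as similar to Alon's. We know of no earlier proof of a logarithmic bound for general graphs.} Our main result is the optimal form of the conjecture.

\begin{theo}\label{tmain}
Every graph $G$ of average degree $d\ge2$ satisfies
$$\chi_\ell(G,1)\ge\log_2d-6\log_2\log_2d-15.$$
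Moreover, the minimum of $\chi_\ell(G,1)$ over all such graphs is $\log_2d-\Theta(\log\log d)$ as the integer $d$ tends to infinity.
\end{theo}

We prove a more general statement. The \emph{transition matrix} of a graph without isolated vertices is its adjacency matrix with each row divided by the degree of the corresponding vertex. Its eigenvalues are real and lie in $[-1,1]$.

\begin{theo}\label{tspec}
Let $k\ge2$ be real and let $r\ge2$ be an integer. Let $G$ be a graph without isolated vertices whose transition matrix has no eigenvalue below $-1/(k-1)$. If the average degree of $G$ is at least $2^{15}r^6\left(\frac{k}{k-1}\right)^r$, then $\chi_\ell(G,1)>r$.
\end{theo}

For $k=2$ the eigenvalue condition always holds. It also holds for $K(k,m)$, so Theorem~\ref{tspec} contains the lower bound for graphs in Theorem~\ref{tFKK}, and the base $k/(k-1)$ is best possible for every integer $k$.

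Next we drop the assumption that $k$ is fixed. Alon~\cite{A92,A20} proved that $\chi_\ell(K(k,m))=\Theta(k\ln m)$ for $m\ge2$, with constant $1+o(1)$ when $k,m\to\infty$. Puleo~\cite{P} obtained a lower bound of the same order with bounded $s$, provided that $m$ exceeds a fixed power of $k$. The following theorem covers all values of the parameters.

\begin{theo}\label{tKkm}
Let $k\ge2$ and $m,s\ge1$ be integers, and put $\sigma=\min\{s,k\}$ and $\lambda=\sigma m/k$.

\noindent{\rm(i)} If $\lambda\le1$, then $\frac14\sqrt{\sigma km}\le\chi_\ell(K(k,m),s)\le\lceil\sqrt{2e\sigma km}\,\rceil$.

\noindent{\rm(ii)} If $m\le k$, then $\chi_\ell(K(k,m),1)=(1+o(1))\sqrt{km}$ as $k\to\infty$.

\noindent{\rm(iii)} If $\lambda\ge1$, then $\chi_\ell(K(k,m),s)\ge k/6$ and, for an absolute constant $C$,
$$\log_{k/(k-1)}\lambda-Ck\ln\ln(\lambda+2)\le\chi_\ell(K(k,m),s)\le\log_{k/(k-1)}\lambda+Ck.$$
\end{theo}

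In particular, $\chi_\ell(K(k,m),1)=(1+o(1))\log_{k/(k-1)}(m/k)$ whenever $m/k\to\infty$. Hence the formula in Theorem~\ref{tFKK} stays valid exactly when $k=m^{o(1)}$.

For fixed $k$ we can instead drop the assumption that the parts are equal, a problem raised in a remark in~\cite{FKK}. The choice numbers of unbalanced graphs were studied by Gazit and Krivelevich~\cite{GK}.

\begin{theo}\label{tunb}
Fix $k\ge2$. For complete $k$-partite graphs $G$ with arbitrary part sizes, $\chi_\ell(G,1)=(1-o(1))\chi_\ell(G)$ as $\chi_\ell(G)\to\infty$.
\end{theo}

For hypergraphs we again obtain bounds that are uniform in $k$.

\begin{theo}\label{thyp}
Let $k,r\ge2$. If $m\le k^{r+1}/(60r^2)$, then $\chi_\ell(K^k(k,m),1)\le r$. If $m\ge18r^4k^{r+1}\ln(ek)$, then $\chi_\ell(K^k(k,m),1)>r$.
\end{theo}

A hypergraph is \emph{linear} if distinct edges share at most one vertex. Linear $k$-uniform hypergraphs of average degree $d$ have choice number $\Omega_k(\log d)$~\cite{ST}, and Casselgren and Eriksson~\cite[Problem 2.11]{CE} asked whether $\chi_\ell(G,1)$ also grows with $d$. It does not, so Theorem~\ref{tmain} is special to graphs.

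\begin{theo}\label{tlin}
For all $k\ge3$ and $d\ge1$ there is a linear $k$-uniform hypergraph $G$ with minimum degree at least $d$ and $\chi_\ell(G,1)\le8$.
\end{theo}

As in~\cite{FKK}, the lower bounds come from nearly disjoint hypergraphs. The iterative construction used there needs a number of colors exponential in $k$. In Section~\ref{s2} we replace it by an affine plane, for which polynomially many suffice. In Section~\ref{s3} we observe that $\chi(G)\le2\chi_\ell(G,1)^2$, so that one small plane can separate the lists of all color classes of $G$. The container method of~\cite{ST} then gives Theorems~\ref{tmain} and~\ref{tspec}. Theorems~\ref{tKkm} and~\ref{tunb} are proved in Section~\ref{s4}, and Theorems~\ref{thyp} and~\ref{tlin} in Section~\ref{s5}.

\section{Nearly disjoint hypergraphs from finite planes}\label{s2}

We write $\alpha(H)$ for the largest size of a vertex set containing no edge of $H$, and $\tau(H)=|V(H)|-\alpha(H)$ for the smallest size of a set meeting every edge. Hypergraphs are \emph{nearly disjoint} if edges taken from different ones never share two vertices.

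Shrinking the sets of a bad $s$-separated list leaves it bad and $s$-separated. Also, to prove $\chi_\ell(G,s)>r$ it is enough to give bad $s$-separated lists of size $r$ to some of the vertices, since the others can be given colors that appear nowhere else. We use both facts freely.

\medskip
\noindent\textbf{Construction}: Let $q$ be a prime power, let $\sigma$ divide $q$, and let $S$ be an additive subgroup of $\F_q$ of order $\sigma$. Put $P=\F_q\times(\F_q/S)$. For $a\in\F_q$ and $b\in\F_q/S$, the set
$$B(a,b)=\{(x,ax+b):x\in\F_q\}$$
is a \emph{block of slope $a$}. We have:

\smallskip
\noindent 1. Each block has $q$ points, and the $q/\sigma$ blocks of any one slope partition $P$.

\noindent 2. Blocks of different slopes share exactly $\sigma$ points, since $(a-a')x\in b'-b$ has $\sigma$ solutions when $a\ne a'$.

\smallskip
\noindent For $\sigma=1$ the blocks are the non-vertical lines of the affine plane. Finite planes were used for complete graphs in~\cite{KTV,FKK2}.

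\begin{cor}\label{cor1}
Let $q$ be a prime power, let $\sigma$ divide $q$, and let $k\le q$. Given $r$-uniform hypergraphs $F_1,\dots,F_k$ with $q$ vertices each, there are $r$-uniform hypergraphs $H_1,\dots,H_k$ on a common vertex set $P$ such that $|E(H_i)|=(q/\sigma)|E(F_i)|$ and $\alpha(H_i)/|P|=\alpha(F_i)/q$, and edges of different $H_i$ share at most $\sigma$ vertices.
\end{cor}

\begin{proof}
Choose distinct slopes $a_1,\dots,a_k$, and form $H_i$ by placing a copy of $F_i$ on every block of slope $a_i$.
\end{proof}

The hypergraphs $F_i$ come from the random construction of Erd\H os~\cite{E}.

\begin{lem}\label{lerd}
Let $1\le r<t\le q$ be integers and $\rho=\left(\frac{t-r}{q-r}\right)^r$. There is an $r$-uniform hypergraph $F$ on $q$ vertices with $\alpha(F)<t$ and at most $1+\rho^{-1}\ln\binom qt$ edges.
\end{lem}

\begin{proof}
A uniformly random $r$-set lies in a given $t$-set with probability $\prod_{i=0}^{r-1}\frac{t-i}{q-i}\ge\rho$. Take $M=1+\lfloor\rho^{-1}\ln\binom qt\rfloor$ such sets independently. The expected number of $t$-sets containing none of them is at most $\binom qte^{-\rho M}<1$.
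\end{proof}

To get $\tau(F)>q/k$ directly from Lemma~\ref{lerd} would cost a factor $\ln k$ in the number of edges. A blow-up avoids this.

\begin{lem}\label{lblow}
Let $r\ge k\ge2$ be integers, let $x=r/k$, and let $q$ be the power of $2$ with $8kx^2\le q<16kx^2$. There is an $r$-uniform hypergraph $F$ on $q$ vertices with $\tau(F)>q/k$ and at most $2^{12}x^3\left(\frac k{k-1}\right)^r$ edges.
\end{lem}

\begin{proof}
Let $w$ be the largest power of $2$ not exceeding $\max\{1,k/(2x)\}$. Then $k/(4x)<w\le k/2$, and $w$ divides $q$. Put $Q=q/w$, $R=\lceil r/w\rceil$ and $t=\lfloor q/k\rfloor$. We have
$$Q<64x^3,\qquad Rw\le2r,\qquad \frac RQ\le\frac1{4x},\qquad\frac tQ\le\frac wk\le\frac12.$$
Apply Lemma~\ref{lerd} with $R,Q-t,Q$ in place of $r,t,q$. This gives an $R$-uniform hypergraph $F_0$ on $Q$ vertices with $\tau(F_0)\ge t+1>q/k$ and at most $1+Q/\rho$ edges, where $\rho=(1-u)^R$ and
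$$u=\frac t{Q-R}\le\frac wk\Big(1+\frac1{3x}\Big)\le\frac23.$$
The function $h(y)=-\ln(1-y)$ has derivative at most $3$ on $[0,2/3]$. Hence
$$-\ln\rho=Rh(u)\le Rh(w/k)+\frac{Rw}{kx}\le Rh(w/k)+2.$$
If $w=1$, then $Rh(w/k)=rh(1/k)$. If $w>1$, then $w/k\le1/(2x)$, and since $y\le h(y)\le y+y^2$ on $[0,1/2]$,
$$Rh(w/k)\le\Big(x+\frac wk\Big)\Big(1+\frac wk\Big)\le x+2\le rh(1/k)+2.$$
In both cases $\rho\ge e^{-4}(1-1/k)^r$, so $F_0$ has few enough edges. Replace every vertex of $F_0$ by $w$ vertices, and then shrink each edge from size $Rw$ to size $r$. Neither step decreases $\tau$.
\end{proof}

For $m\le k$ we will need to sort the lines of the plane into groups of a prescribed size. The next lemma is a fact about star decompositions of $K_{q,q}$, a topic treated in~\cite{Y}.

\begin{lem}\label{lstar}
If $1\le m\le q$, then a $q\times q$ array contains $\lfloor q^2/m\rfloor$ disjoint sets of $m$ cells, each lying in one row or in one column.
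\end{lem}

\begin{proof}
Write $q=tm+u$ with $0\le u<m$, and let $h=\lfloor qu/m\rfloor<q$. In row $j$, for $j=1,\dots,h$, take the cells in columns $(j-1)m+1,\dots,jm$ modulo $q$. As $hm\le qu$, every column loses at most $u$ cells, so it still contains $t$ disjoint $m$-sets. In all we have $qt+h=\lfloor q^2/m\rfloor$ sets.
\end{proof}

\section{Coloring graphs of given average degree\\ with separated lists}\label{s3}

We first show that complete graphs minimize $\chi_\ell(G,s)$ among graphs of a given chromatic number. Molloy~\cite{M} proved a square-root bound of this kind for the adaptable chromatic number.

\begin{lem}\label{lchi}
Every graph $G$ satisfies $\chi_\ell(G,s)\ge\chi_\ell(K_{\chi(G)},s)$. In particular, $\chi(G)\le2\chi_\ell(G,1)^2$.
\end{lem}

\begin{proof}
Let $n=\chi(G)$, and suppose that $K_n$ has a bad $s$-separated $r$-list. By Hall's theorem, for some $t\le n$, the lists $L_1,\dots,L_t$ of $t$ of its vertices contain fewer than $t$ colors altogether. Let $V_1,\dots,V_n$ be the classes of a proper $n$-coloring of $G$, and give the list $L_i$ to all vertices of $V_i$ for $i\le t$. These lists are $s$-separated. They are bad because $V_1\cup\dots\cup V_t$ induces a graph of chromatic number $t$. The second assertion now follows from Theorem~\ref{tKTV}.
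\end{proof}

For the rest of the section, $G$ and $k$ are as in Theorem~\ref{tspec}. Let $V(G)=[n]=\{1,\dots,n\}$, with degrees $d_1\ge\dots\ge d_n$ and average degree $d$. Put $\mu(v)=d_v/(nd)$, so that $\mu$ is a probability measure on $[n]$.

Fix $\zeta>0$. For $T\subseteq[n]$, let $\Gamma_v(T)$ be the set of vertices that have a neighbor in $T\cap[v-1]$, and define
$$C(T)=\{v:\ v\notin\Gamma_v(T)\ \text{ and }\ |N(v)\setminus\Gamma_v(T)|\le\zeta d_v\}.$$
The next lemma is a version of the graph containers of Kleitman and Winston~\cite{KW}, in the online, degree-weighted form of Saxton and Thomason~\cite{ST}. Part (ii) uses the argument behind Hoffman's ratio bound.

\begin{lem}\label{lcont}
{\rm(i)} Whether $v\in C(T)$ depends only on $v$ and $T\cap[v]$.

\noindent{\rm(ii)} For every $T$ we have $1-\mu(C(T))\ge(1-1/k)(1-2\zeta)$.

\noindent{\rm(iii)} Every independent set $I$ has a subset $T$ with $I\subseteq T\cup C(T)$ and $\mu(T)\le1/(\zeta d)$.
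\end{lem}

\begin{proof}
Part (i) is immediate. For (ii), write $C=C(T)$ and $z=\mu(C)$. We may assume $z>0$. If $u<v$ are adjacent vertices of $C$, then $v\notin\Gamma_v(T)\supseteq\Gamma_u(T)$, so $v\in N(u)\setminus\Gamma_u(T)$. Thus each $u\in C$ has at most $\zeta d_u$ later neighbors in $C$, and $C$ spans at most $\zeta znd$ edges.

The transition matrix $W$ is self-adjoint for the inner product weighted by $\mu$, and it fixes constant vectors. The vector $\mathbf1_C-z\mathbf1$ is orthogonal to the constants and has squared norm $z(1-z)$. Therefore
$$2\zeta z\ge\frac{2|E(G[C])|}{nd}=\langle\mathbf1_C,W\mathbf1_C\rangle\ge z^2-\frac{z(1-z)}{k-1}.$$
Dividing by $z$ and rearranging gives (ii).

For (iii), scan $I$ in increasing order, and put $v$ into $T$ if $|N(v)\setminus\Gamma_v(T)|>\zeta d_v$. This condition involves only earlier decisions. As $I$ is independent, no $v\in I$ lies in $\Gamma_v(T)$, and so $I\setminus T\subseteq C(T)$. The sets $N(v)\setminus\Gamma_v(T)$ with $v\in T$ are pairwise disjoint, whence $\zeta\sum_{v\in T}d_v\le n$.
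\end{proof}

Following~\cite{ST}, we handle unequal degrees by taking a union bound over initial segments of $[n]$.

\begin{proof}[Proof of Theorem~\ref{tspec}]
Suppose that $\chi_\ell(G,1)\le r$. Let $q$ be the power of $2$ with $4r^2\le q<8r^2$. By Lemma~\ref{lchi} there is a proper coloring $\gamma:[n]\to\F_q$. Our set of colors is the plane $P=\F_q^2$. Independently for each $v$, choose a uniformly random line of slope $\gamma(v)$, and let $L(v)$ be a uniformly random $r$-subset of that line. Adjacent vertices use lines of different slopes, so $L$ is always $1$-separated. We show that it is bad with positive probability.

Let $g(y)=(\max\{0,y-r/q\})^r$, a convex nondecreasing function. If a line contains $t$ points of a set $Z\subseteq P$, then a random $r$-subset of the line lies in $Z$ with probability $\binom tr/\binom qr\ge g(t/q)$. The lines of one slope partition $P$, so Jensen's inequality gives
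\begin{equation}\label{espread}
\Pr(L(v)\subseteq Z)\ge g(|Z|/q^2).
\end{equation}
Put $\zeta=1/(8r)$ and $p=\frac14(1-1/k)^r$. Then $p\ge2^{-r-2}$, and by hypothesis $d\ge2^{13}r^6/p$.

A \emph{record of length $j$}, where $j\le n$, is a set $U\subseteq[j]$ together with a map $\varphi:U\to P$. Given a record, define for $v\le j$
$$Z_v=\begin{cases}\emptyset&\text{if }v\le\zeta d,\\ \{c\in P:\ v\notin C(\varphi^{-1}(c))\}&\text{if }v>\zeta d,\end{cases}
\qquad\qquad g_v=g(|Z_v|/q^2).$$
The record is \emph{heavy} if
$$\sum_{v\le j}g_v>7r|U|+pj/2.$$
This property does not involve $L$. The record \emph{fits} $L$ if $L(v)\not\subseteq Z_v$ for all $v\in[j]\setminus U$. We first prove:

\smallskip
$(*)$ \emph{If $G$ has an $L$-coloring, then some heavy record fits $L$.}
\smallskip

Let $f$ be an $L$-coloring. For each $c\in P$, apply Lemma~\ref{lcont}(iii) to $f^{-1}(c)$ to get a set $T_c$. Let $U=\bigcup_cT_c$, and let $\varphi$ be the restriction of $f$ to $U$. This record of length $n$ fits $L$, because $f(v)\in L(v)\setminus Z_v$ for $v\notin U$. Also
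$$\mu(U)\le\frac{q^2}{\zeta d}\le\frac{512r^5}d\le\frac p{16r}.$$
All degrees are less than $n$, so the vertices $v\le\zeta d$ have total measure at most $\zeta$. By Lemma~\ref{lcont}(ii), and since $r/q\le2\zeta$ and $k\ge2$,
$$\sum_v\mu(v)\frac{|Z_v|}{q^2}-\frac rq\ \ge\ \Big(1-\frac1k\Big)(1-2\zeta)-3\zeta\ \ge\ \Big(1-\frac1k\Big)\Big(1-\frac1r\Big).$$
As $(1-1/r)^r\ge1/4$, Jensen's inequality yields $\sum_v\mu(v)g_v\ge p$. Consequently
$$\sum_v\mu(v)\big(g_v-7r\mathbf1_U(v)-p/2\big)>0.$$
The sequence $\mu(v)$ is nonincreasing, so it is a nonnegative combination of the indicator functions of the sets $[j]$. Hence $\sum_{v\le j}(g_v-7r\mathbf1_U(v)-p/2)>0$ for some $j$. By Lemma~\ref{lcont}(i), restricting the record to $[j]$ does not change $Z_v$ for $v\le j$. The restricted record is heavy and fits $L$, which proves $(*)$.

Now fix a heavy record of length $j$ with $|U|=u$. We must have $j>\zeta d$, since otherwise every $g_v$ is zero. By (\ref{espread}), independence, and $g_v\le1$, the record fits $L$ with probability at most
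$$\prod_{v\in[j]\setminus U}(1-g_v)\le\exp\Big(u-\sum_{v\le j}g_v\Big)\le e^{-(7r-1)u-pj/2}.$$
There are $\binom juq^{2u}$ records of length $j$ with $|U|=u$. For $r\ge2$ we have $q^2e^{1-7r}\le64r^4e^{1-7r}\le2^{-r-4}\le p/4$. So the probability that some heavy record fits $L$ is at most
$$\sum_{j>\zeta d}e^{-pj/2}\big(1+q^2e^{1-7r}\big)^j\le\sum_{j>\zeta d}e^{-pj/4}\le\frac8p\,e^{-p\zeta d/4}\le2^{r+5}e^{-256r^5}<1.$$
By $(*)$, some outcome $L$ is bad, contradicting $\chi_\ell(G,1)\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Let $r=\chi_\ell(G,1)$, so $r\ge2$. Deleting isolated vertices does not lower the average degree, so Theorem~\ref{tspec} with $k=2$ gives $d<2^{15}r^62^r$. Thus either $r\ge\log_2d$ or $r>\log_2d-6\log_2\log_2d-15$.

For the upper bound on the minimum, take $K_{d,d}$. As observed in~\cite{ERT}, the $2d$ sets of a bad $r$-list for this graph form a hypergraph that is not $2$-colorable. By a theorem of Radhakrishnan and Srinivasan~\cite{RS}, such a hypergraph has $\Omega(2^r\sqrt{r/\ln r})$ edges. Hence $\chi_\ell(K_{d,d},1)\le\log_2d-(\frac12-o(1))\log_2\log_2d$.
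\end{proof}

\noindent\textbf{Remark}: We do not determine the best coefficient of $\log_2\log_2d$, which lies between $1/2$ and $6$. For $\chi_\ell(K_{d,d})$ the corresponding question is the Property~B problem.

\section{Coloring complete multipartite graphs\\ with any number and size of parts}\label{s4}

Let $G$ be a complete $k$-partite graph with parts $V_1,\dots,V_k$ of sizes $m_1,\dots,m_k$. Take $q$, $\sigma$, $F_i$ and $H_i$ as in Corollary~\ref{cor1}, and use the edges of $H_i$ as lists of distinct vertices of $V_i$. In a proper coloring the sets of colors used on the parts are disjoint, and the $i$th set meets every edge of $H_i$. This forces $\sum_i\tau(H_i)\le|P|$. Therefore:
\begin{equation}\label{ecrit}
\text{if }\ \frac q\sigma|E(F_i)|\le m_i\ \text{ for all $i$ and }\ \sum_{i=1}^k\tau(F_i)>q,\ \text{ then }\ \chi_\ell(G,\sigma)>r.
\end{equation}
We also need a special case of a theorem of Glock and Sudakov and of Kang and Kelly.

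\begin{theo}[\cite{GS,KK}]\label{tGS}
Let $\varepsilon>0$ and let $D$ be sufficiently large. Suppose that the vertices of a graph are partitioned into independent classes of size at least $(1+\varepsilon)D$, that the vertices of each class have average degree at most $D$, and that no vertex has two neighbors in one class. Then some independent set meets every class.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{tKkm}]
Recall that $\sigma=\min\{s,k\}$ and $\lambda=\sigma m/k$. Let $\sigma'$ be the largest power of $2$ not exceeding $\sigma$.

\medskip
(i) If $s\le k$, the upper bound follows from Theorem~\ref{tKTV}. If $s>k$, then $m=1$ and the bound is trivial.

For the lower bound, let $m'$ be the largest power of $2$ not exceeding $m$, and let $q$ be the largest power of $2$ not exceeding $\sqrt{\sigma'm'k}$. Then $q>\frac14\sqrt{\sigma km}$, and $q\ge\sigma'm'$ because $k\ge\sigma'm'$. We may assume $q\ge2$. Take the construction with parameters $q,\sigma'$ and delete the points with first coordinate $0$. This leaves $q^2/\sigma'$ blocks of size $q-1$ on only $q(q-1)/\sigma'$ points. Since $m'$ divides $q/\sigma'$, the blocks split into $q^2/(\sigma'm')\le k$ groups, each consisting of $m'$ blocks of one slope.

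Use each group as the lists of $m'$ vertices in a part of its own. These lists are $s$-separated. Any two of the chosen vertices are adjacent or have disjoint lists, so they all need different colors. There are more vertices than colors, and so $\chi_\ell(K(k,m),s)\ge q$.

\medskip
(ii) Let $L$ be a $1$-separated $r$-list with $r\ge(1+\varepsilon)\sqrt{km}$. Form a graph on the pairs $(v,c)$ with $c\in L(v)$, joining $(u,c)$ to $(v,c)$ whenever $uv$ is an edge. Each class $\{v\}\times L(v)$ has average degree at most $km/r\le\sqrt{km}$. For large $k$, Theorem~\ref{tGS} with $D=\sqrt{km}$ gives an $L$-coloring.

Conversely, let $q$ be the largest prime not exceeding $\sqrt{km}$, so that $q=(1-o(1))\sqrt{km}$ and $q\le k$. Put $m'=\min\{m,q\}$; then $km'\ge q^2$. Delete the points with first coordinate $0$ from the affine plane over $\F_q$. Now two lines $B(a,b)$ with the same $a$, or with the same $b$, are disjoint. Lemma~\ref{lstar} gives $\lfloor q^2/m'\rfloor\le k$ groups of $m'$ disjoint lines. Together they contain more than $q^2-m'\ge q(q-1)$ lines, which is more than the number of points. As in (i), $\chi_\ell(K(k,m),1)\ge q$.

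\medskip
(iii) Put $\Lambda=\log_{k/(k-1)}\lambda$. For the upper bound, let $L$ be an $s$-separated $r$-list with $r=\lceil\Lambda\rceil+32k$, and let $\varepsilon=16k/r$. We add a reserve of colors to the random partition of~\cite{ERT}. Independently, each color is reserved with probability $\varepsilon$, and is otherwise given to a uniformly random part. A vertex is \emph{served} if its list contains a color given to its own part. It is unserved with probability
$$\Big(1-\frac{1-\varepsilon}k\Big)^r=\Big(1-\frac1k\Big)^r\Big(1+\frac\varepsilon{k-1}\Big)^r\le\frac{e^{-32}}\lambda\cdot e^{32}=\frac1\lambda.$$
So the expected number of unserved vertices is at most $k^2/\sigma$.

Given that $v$ is unserved, the colors of $L(v)$ are reserved independently, each with probability at least $\varepsilon$. By Chernoff's bound, fewer than $8k$ of them are reserved with conditional probability at most $e^{-2k}$. Since $k^2e^{-2k}<1/2$, Markov's inequality gives an outcome with at most $2k^2/\sigma$ unserved vertices, each having at least $8k$ reserved colors. Color each served vertex with a color of its part. The others can be colored with reserved colors. If $s\ge k$, there are at most $2k$ of them and we proceed greedily. If $s<k$, we apply Theorem~\ref{tKTV}, which asks for lists of size at most $\lceil2\sqrt e\,k\rceil\le8k$.

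We turn to the lower bounds. Part (i), applied to the induced subgraph $K(k,\lfloor k/\sigma\rfloor)$, gives $\chi_\ell(K(k,m),s)\ge k/(4\sqrt2)>k/6$.

Now let $r=\max\{k,\chi_\ell(K(k,m),s)\}$ and $x=r/k$, and take $q$ and $F$ from Lemma~\ref{lblow}. Then $\sigma'\le k\le q$, so $\sigma'$ divides $q$. Apply (\ref{ecrit}) with $\sigma'$ and $F_1=\dots=F_k=F$. Its conclusion fails by the choice of $r$, so
$$m<\frac q{\sigma'}|E(F)|\le2^{17}\,\frac k\sigma\,x^5\Big(\frac k{k-1}\Big)^r.$$
As $\ln\frac k{k-1}\ge\frac1k$, this gives $r>\Lambda-k\ln(2^{17}x^5)$. Either $r\ge\Lambda$, or $x<\Lambda/k\le\ln\lambda$. In both cases $r\ge\Lambda-O(k\ln\ln(\lambda+2))$, and $\chi_\ell(K(k,m),s)\ge r-k$.
\end{proof}

\noindent\textbf{Remark}: For $s=1$, the only range in which Theorem~\ref{tKkm} gives the order but not the asymptotics is $m/k\to c$ with $1<c<\infty$. For $s\ge2$ we obtain the asymptotics only when $\lambda\to\infty$.

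\begin{proof}[Proof of Theorem~\ref{tunb}]
Fix $0<\varepsilon<1$, and let $m_1\le\dots\le m_k$. Put $R=\chi_\ell(G)-1$ and $r=\lfloor(1-\varepsilon)R\rfloor$. We show that $\chi_\ell(G,1)>r$ when $R$ is large. Implied constants depend on $k$ and $\varepsilon$.

Suppose first that $m_k\ge r^r$. At least $R$ vertices lie outside $V_k$, since otherwise greedy coloring, with $V_k$ last, would succeed from every $R$-list. Give pairwise disjoint lists of size $r$ to $r$ of these vertices. To $r^r$ vertices of $V_k$ give all the sets consisting of one color from each of those lists. This list is $1$-separated and bad.

Now let $m_k<r^r$, and put $y_i=(km_i)^{-1/R}$. Then
\begin{equation}\label{ey}
\sum_{i=1}^k(1-y_i)\ge1.
\end{equation}
Otherwise we could give each color at random to one part, choosing $V_i$ with probability greater than $1-y_i$. For any $R$-list, the expected number of unserved vertices would be less than $\sum_im_iy_i^R=1$, contradicting $\chi_\ell(G)>R$. By (\ref{ey}) and $m_k<r^r$, we have $\frac12R^{\varepsilon-1}\le y_k\le1-1/k$ for large $R$. Hence
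$$y_k-y_k^{1+\varepsilon}=\Omega(R^{\varepsilon-1}).$$
Let $q$ be the power of $2$ with $R^2\le q<2R^2$. Define
$$z_i=(2q^2/m_i)^{1/r}=(2kq^2)^{1/r}y_i^{R/r}\le y_i^{1+\varepsilon}+O\Big(\frac{\ln R}R\Big)$$
and $t_i=\lceil z_iq\rceil+r$. If $t_i\le q$, then Lemma~\ref{lerd} gives an $r$-uniform $F_i$ on $q$ vertices with $\alpha(F_i)<t_i$ and at most $1+qz_i^{-r}\le2qz_i^{-r}=m_i/q$ edges. If $t_i>q$, let $F_i$ have $q$ vertices and no edges. In both cases $\alpha(F_i)\le z_iq+r$. Therefore, by (\ref{ey}),
$$\sum_i\frac{\tau(F_i)}q\ge\sum_i(1-z_i)-\frac kR\ge1+\big(y_k-y_k^{1+\varepsilon}\big)-O\Big(\frac{\ln R}R\Big)>1.$$
Now (\ref{ecrit}) with $\sigma=1$ finishes the proof.
\end{proof}

\noindent\textbf{Remark}: We do not know whether Theorem~\ref{tunb} holds for all $k$-colorable graphs.

\section{Coloring uniform hypergraphs with separated lists}\label{s5}

We start with $K^k(k,m)$, whose parts we denote by $V_1,\dots,V_k$. As in~\cite{FKK}, we use the fact that a coloring is proper exactly when every color is missing from some part. Consequently, an $L$-coloring exists if and only if the colors can be partitioned into sets $C_1,\dots,C_k$ with $L(v)\not\subseteq C_i$ for all $i$ and all $v\in V_i$. We call $v\in V_i$ \emph{blocked} if $L(v)\subseteq C_i$.

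\begin{proof}[Proof of Theorem~\ref{thyp}]
Let $m\le k^{r+1}/(60r^2)$, and let $L$ be a $1$-separated $r$-list. If $k<2r$, then $m<k^{r-1}$. For a uniformly random partition the expected number of blocked vertices is then $mk^{1-r}<1$, and we are done.

Let $k\ge2r$, and put $h=\lfloor k/r\rfloor\ge k/(2r)$. We hold $h$ classes in reserve, a device used by Alon~\cite{A85}. Distribute the colors uniformly at random among $C_{h+1},\dots,C_k$. The expected number of blocked vertices is
$$m(k-h)^{1-r}\le emk^{1-r}\le\frac{ek^2}{60r^2}\le\frac{eh^2}{15}<\frac{h^2}{2e}.$$
Fix an outcome with fewer than $h^2/(2e)$ blocked vertices, and withdraw one color of each blocked list from its class. Let $Z$ be the set of withdrawn colors.

Distribute $Z$ uniformly at random among $C_1,\dots,C_h$. By separation, for each pair of colors in $Z$ there is at most one $i$ such that the pair lies in the list of a vertex of $V_i$. The event that both colors of the pair go to this $C_i$ has probability at most $h^{-2}$. It is mutually independent of all but at most $2(|Z|-2)$ of the other such events. Since $2e|Z|\le h^2$, the Lov\'asz Local Lemma gives an outcome avoiding all these events. As $r\ge2$, no vertex is then blocked.

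For the lower bound, let $q$ be the power of $2$ with $kr^2\le q<2kr^2$, and let $t=\lceil q/k\rceil$, so that $r^2\le t\le2r^2$. In Lemma~\ref{lerd} we have $\rho\ge(1-1/r)^rk^{-r}\ge k^{-r}/4$ and $\ln\binom qt\le2r^2\ln(ek)$. So there is an $r$-uniform $F$ on $q$ vertices with $\alpha(F)<q/k$ and at most $9r^2k^r\ln(ek)$ edges. Corollary~\ref{cor1} with $\sigma=1$ gives nearly disjoint $H_1,\dots,H_k$ on a set $P$, each with $\alpha(H_i)<|P|/k$ and at most $18r^4k^{r+1}\ln(ek)\le m$ edges. Use the edges of $H_i$ as lists on $V_i$. Any partition of the colors has a class $C_i$ with at least $|P|/k$ elements of $P$. This class contains an edge of $H_i$, so some vertex is blocked.
\end{proof}

\noindent\textbf{Remark}: Let $y>2$ be a fixed non-integer, let $m=\lfloor k^y\rfloor$, and let $k$ be large. Then Theorem~\ref{thyp} gives the exact value $\chi_\ell(K^k(k,m),1)=\lfloor y\rfloor$. The choice number is strictly larger: with $r=\lfloor y\rfloor$, put all $r$-subsets of a set of $k(r-1)+1$ colors on every part.

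\medskip
For Theorem~\ref{tlin} we use a hypergraph in which many pairs of lists have to be separated, while few edges can become monochromatic.

\begin{proof}[Proof of Theorem~\ref{tlin}]
First let $k=3$, and let $n$ be large in terms of $d$. Take disjoint sets $X_1,\dots,X_d$ of size $n$, with union $X$, and a further set $Y$ of size $M=\binom n2$. Choose independent uniformly random bijections $\pi_i$ from $Y$ to the set of pairs in $X_i$. The edges of $G$ are the triples $\{y\}\cup\pi_i(y)$ with $y\in Y$ and $1\le i\le d$. This hypergraph is linear, has at most $n^2$ vertices, and has degrees $d$ and $n-1$.

A \emph{labeling} of a set $W\subseteq V(G)$ gives each vertex of $W$ between one and seven labels from $\{1,\dots,\lfloor\sqrt n\rfloor\}$, with each label used on at most $16d\sqrt n$ vertices of $W\cap X$. An edge inside $W$ is \emph{aligned} if its three vertices have a common label. We claim that some choice of the bijections has this property:

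\smallskip
$(**)$ \emph{Under every labeling of every set $W$, at most $6|W|$ edges are aligned.}
\smallskip

There are at most $(n^2\cdot n^{7/2})^w$ labeled sets of size $w$. Fix one. For each $y\in W\cap Y$ and each $i$, at most $B=900d^2n$ values of $\pi_i(y)$ produce an aligned edge. The probability that $\pi_i$ takes such a value at each of $j$ specified vertices is at most
$$\frac{B^j}{M(M-1)\cdots(M-j+1)}\le\Big(\frac{eB}M\Big)^j.$$
There are at most $2^{dw}$ ways to specify $6w$ pairs $(y,i)$ with $y\in W$. Since $eB/M=O(1/n)$, the probability that $(**)$ fails is at most
$$\sum_{w\ge1}\Big(n^{11/2}\,2^d\,(eB/M)^6\Big)^w=O(n^{-1/2}).$$
Fix $G$ satisfying $(**)$, and let $L$ be a $1$-separated $8$-list.

Any two vertices of $X_i$ lie in a common edge, so each pair of colors occurs in at most $d$ of the lists on $X$. Hence, for any nonempty set $Z$ of colors, at most $\min\{dn,d|Z|^2\}\le d|Z|\sqrt n$ lists on $X$ contain two or more colors of $Z$. Some color of $Z$ belongs to at most $8d\sqrt n$ of those lists. Start with the set of all colors and repeatedly remove such a color.

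For $v\in X$, let $L'(v)$ be $L(v)$ without the color that was removed last. When a color of $L'(v)$ was removed, $L(v)$ still had at least two colors in the current set. So each color lies in at most $8d\sqrt n$ of the sets $L'(v)$ with $v\in X$. Call this number of sets the \emph{weight} of the color. For $v\in Y$, let $L'(v)$ be any $7$-subset of $L(v)$.

The total weight is $7dn$. Pack the colors into groups one at a time, closing a group as soon as its weight reaches $8d\sqrt n$. We get at most $\frac78\sqrt n+1\le\lfloor\sqrt n\rfloor$ groups, each of weight at most $16d\sqrt n$. Label each vertex $v$ by the groups that meet $L'(v)$. This gives a labeling of every vertex set.

Call an edge \emph{dangerous} if the sets $L'(v)$ of its three vertices have a common color. That color is unique by separation, and the edge is aligned. By $(**)$ and Hall's theorem, we can assign each dangerous edge to one of its vertices so that no vertex receives more than six. Color each $v$ from $L'(v)$, avoiding the common colors of the edges assigned to $v$. No edge is monochromatic, so $\chi_\ell(G,1)\le8$.

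To pass from $k$ to $k+1$, take $d$ disjoint copies of a $k$-uniform example. For each of its edges, add one new vertex to all $d$ copies of that edge. The result is linear and $(k+1)$-uniform, with minimum degree at least $d$. A $1$-separated $8$-list for it is $1$-separated on each copy. Coloring the copies properly and the new vertices arbitrarily gives a proper coloring.
\end{proof}

\end{document}
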